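\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\rank}{\operatorname{rank}}

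\begin{document}

\title[Prime Selmer ranks of cyclic twists over $\F_q(t)$]{A short proof of the distribution of prime Selmer ranks in cyclic twist families of elliptic curves over $\F_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, Selmer groups, Global function fields, Markov chains, Disparity}

\begin{abstract}
Let $p$ be a prime, let $q\equiv 1 \bmod p$ be prime to $6$, and let $E/\F_q(t)$ be an elliptic curve whose mod $p$ Galois image is $\SL_2(\F_p)$. A theorem of Park states that the prime Selmer ranks of the order $p$ twists of $E$ by monic polynomials of degree $n$ approach the Poonen--Rains distribution, with a power saving in $n$. For odd $p$ we give a short proof, with fewer hypotheses and the error $n^{-(p-1)/p^2+o(1)}$. For $p=2$ we show that the statement omits a nonzero parity bias, and the same argument proves the corrected statement. The proof resamples one prime factor at a time while keeping its power residue symbols fixed.
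\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime, $q$ is a prime power with $\gcd(q,6)=1$ and $q\equiv1\bmod p$, and $K=\F_q(t)$. We give the set $F_n$ of monic degree $n$ polynomials in $\F_q[t]$ the uniform probability measure.

Let $E$ be an elliptic curve over $K$. Identify $\mu_p\subset K$ with the group generated by $\zeta=e^{2\pi i/p}$, and let $\chi_f$ be the Kummer character of $f\in K^\times$. Twisting $E\otimes\Z[\zeta]\cong E^{p-1}$ by $\chi_f$ gives an abelian variety $E^{\chi_f}$. Unless $f$ is a $p$-th power, this is the kernel of the norm map from the Weil restriction of $E/K(\sqrt[p]{f})$ to $E$. The endomorphism $\pi=1-\zeta$ of $E^{\chi_f}$ has kernel $E[p]$; see \cite[Sections 3 and 4]{MR07}. Put
\[
r(f):=\dim_{\F_p}\Sel_\pi(E^{\chi_f}).
\]
For $p=2$ this is the $2$-Selmer rank of the quadratic twist of $E$ by $f$.

\begin{question}
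How is $r(f)$ distributed over $F_n$ when $q$ is fixed and $n$ is large?
\end{question}

The model of Poonen and Rains \cite{PR12} suggests the probability distribution
\[
\PR(j):=\prod_{i\ge0}(1+p^{-i})^{-1}\prod_{i=1}^j\frac{p}{p^i-1}\qquad(j\ge0).
\]
Park \cite[Theorem 1.2]{Pa22} considers non-isotrivial curves that have a place of split multiplicative reduction and satisfy $\Gal(K(E[p])/K)\cong\SL_2(\F_p)$. His statement is that, for small $\delta>0$ and large $n$,
\begin{equation}\label{eq:park}
\big|\Prob[r(f)=j\mid f\in F_n]-\PR(j)\big|\ll_{E,p,q} n^{-\alpha(p)+\delta},
\end{equation}
where
\[
\alpha(p):=\sup_{0<\rho<1}\min\Big(\rho\log\rho+1-\rho,\ -\rho\log\gamma_p,\ -\rho\log\frac{p}{p^2-1}\Big)
\]
and $\gamma_p$ is a convergence rate of a Markov chain, recalled in Section \ref{sec:markov}. We prove the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that $\Gal(K(E[p])/K)\cong\SL_2(\F_p)$. Put $\theta:=(p-1)/p^2$ and
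\[
\epsilon_n:=\begin{cases}0&\text{if $p$ is odd},\\ q^{-n}\sum_{f\in F_n}(-1)^{r(f)}&\text{if }p=2.\end{cases}
\]
Then for all $n\ge2$,
\begin{equation}\label{eq:main}
\sum_{j\ge0}\Big|\Prob[r(f)=j\mid f\in F_n]-\big(1+(-1)^j\epsilon_n\big)\PR(j)\Big|\ll_{E,p,q}\frac{(\log n)^{2p^2+1}}{n^{\theta}}.
\end{equation}
\end{theorem}

Every admissible choice of $\gamma_p$ gives $\alpha(p)\le\theta$ (Lemma \ref{lem:exponent}). For odd $p$, Theorem \ref{thm:main} therefore contains \eqref{eq:park} at full strength. For example, $\theta=2/9$ when $p=3$, while the numerical exponent given in \cite{Pa22} is about $1.2\cdot10^{-4}$.

For $p=2$ we evaluate the bias $\epsilon_n$ separately. Let $\Sigma$ consist of $\infty$ and the places of bad reduction of $E$. For $f\in K_v^\times$ put $\kappa_v(f):=W_v(E^{\chi_f})\,(-1,f)_v$, the product of a local root number and a Hilbert symbol.

\begin{theorem}\label{thm:two}
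Let $p=2$, and let $E$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item There is a $c>0$ such that
\[
\epsilon_n=\kappa_\infty(t^n)\prod_{v\in\Sigma\setminus\{\infty\}}\int_{\Oh_v}\kappa_v(f)\,df+O(e^{-cn}),
\]
where $\Oh_v$ has Haar measure $1$. The main term depends only on $E$ and $n\bmod2$, and it is never zero.
\item Suppose that $E$ has multiplicative reduction at a finite place $v_0$. If $F_n$ is replaced by its subset of polynomials prime to $v_0$, then \eqref{eq:main} holds with $0$ in place of $\epsilon_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus \eqref{eq:park} is false as stated when $p=2$, and what we prove in that case is its correction. Example \ref{ex:counter} gives a curve satisfying all of Park's hypotheses for which $r(f)$ is odd for every monic $f$ of even degree. This is the disparity found over number fields by Klagsbrun, Mazur and Rubin \cite{KMR13}. In \cite[Section 6.2]{Pa22} the local characters at the bad places are averaged independently of the Frobenius classes of the prime factors of $f$. For $p=2$ the two are linked by quadratic reciprocity.
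\end{remark}

As in \cite{Pa22}, there is a consequence for the growth of Mordell--Weil ranks.

\begin{corollary}
If $p$ is odd and $E$ is as in Theorem \ref{thm:main}, then for every $j\ge0$,
\[
\liminf_{n\to\infty}\Prob\big[\rank E(K(\sqrt[p]{f}))-\rank E(K)\le(p-1)j\mid f\in F_n\big]\ge\sum_{i=0}^j\PR(i).
\]
\end{corollary}

\begin{proof}
If $f$ is not a $p$-th power, the difference of ranks is $p-1$ times the $\Z[\zeta]$-rank of $E^{\chi_f}(K)$. That rank is at most $r(f)$.
\end{proof}

\section{Remarks and outline}

\subsection{Key ingredients}

As in \cite{SD08,KMR14,Pa22}, we change the local conditions one prime at a time and compare the resulting ranks with a Markov chain. The obstacle is that each prime factor of $f$ also affects the local conditions at all the others. Park deals with this by sorting polynomials into splitting partitions and using an auxiliary place to equidistribute the local characters. He then applies large deviation bounds of Erd\H{o}s--Kac type and a geometric ergodic theorem. Three observations replace all of these steps.

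\begin{enumerate}
\item \textbf{Only one step has to be understood at a time.} To compare the laws of two consecutive ranks, freeze all prime factors but one, including those whose turn has not yet come. Freeze also the residue symbols of the remaining prime. The earlier Selmer group is then constant, so Chebotarev's theorem applies. We need neither a Markov property nor equidistribution of the local characters.

\item \textbf{Only Frobenius elements of order divisible by $p$ are needed for mixing.} At these primes the ramified local condition is unique, and a first moment determines the transition probabilities. The other primes are treated first, and for them an upper bound suffices. We never determine the local conditions at primes that split in $K(E[p])$.

\item \textbf{The error is a multiplicative function of $f$.} A coupling gives an explicit contraction factor for each mixing prime. One elementary mean value inequality then sums the errors.
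\end{enumerate}

\subsection{Outline of the proof}

Section \ref{sec:effective} records Chebotarev's theorem and the mean value inequality. Section \ref{sec:polys} divides $F_n$ into blocks and proves the equidistribution statement we need. Section \ref{sec:local} contains the resampling argument, Proposition \ref{prop:step}. Section \ref{sec:global} proves the two theorems.

No result of \cite{Pa22} is used. The outside inputs to Theorem \ref{thm:main} are Chebotarev's theorem, the standard reciprocity and duality theorems, and, for $p=2$, the quadratic form attached to a theta group. Root numbers and the parity theorem of \cite{TY14} enter only in Theorem \ref{thm:two} and Example \ref{ex:counter}.

\subsection{Relevant works}

The closest work is \cite{Pa22}, which contains the only earlier treatment of \eqref{eq:park} known to us. The following results and ideas are also relevant.

\begin{itemize}
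\item Heath-Brown \cite{HB94}, Swinnerton-Dyer \cite{SD08} and Kane \cite{Ka13} obtained $\PR$ for quadratic twists of certain curves over $\mathbb{Q}$ with full rational $2$-torsion. The use of a Markov chain goes back to \cite{SD08}.

\item Klagsbrun, Mazur and Rubin \cite{KMR13,KMR14} introduced the operator $M_L$ and the intermediate Selmer groups used below. Section \ref{sec:conditions} proves function field versions of facts from those papers and from \cite{MR07,PR12}. Lemma \ref{lem:cell}(2) is a version of \cite[Proposition 9.4]{KMR14} for a single class, with residue symbols prescribed.

\item Smith \cite{Sm22} treats much more general twist families over number fields. Varying primes within classes of constant symbols is also a feature of his grids. Keliher and Park \cite{KP26} modify the fan structures of \cite{KMR14} to order twists over number fields by the product of the ramified primes, assuming the extended Riemann hypothesis. Their statement for $p=2$ includes a disparity.

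\item Convergence rates for chains of this kind are studied by Koymans and Pagano \cite{KoP20} and, spectrally, by Xu and Zhu \cite{XZ23}. The test function $p^r$ appears in \cite{Pa22}; we combine it with the standard coupling of birth and death chains. Lemma \ref{lem:mean} is the polynomial form of a classical inequality of Hall and of Halberstam and Richert \cite{HR79}.
\end{itemize}

\section{Effective estimates}\label{sec:effective}

From now on $E$ is as in Theorem \ref{thm:main}, and implied constants may depend on $E$, $p$ and $q$. A \emph{prime} is a monic irreducible polynomial, identified with a finite place. We write $|f|=q^{\deg f}$, and $\omega(f)$ is the number of distinct primes dividing $f$. The norm $\|\cdot\|$ is the $\ell^1$ norm on $\Z_{\ge0}$.

\subsection{Chebotarev density theorem}

\begin{theorem}[{\cite[Proposition 6.4.8]{FJ08}}]\label{thm:cheb}
Let $L/K$ be a finite Galois extension with group $G$, and let $g_L$ be the genus of $L$. Let $G(d)$ be the set of elements of $G$ that act on the constant field of $L$ by $x\mapsto x^{q^d}$. If $C\subset G$ is stable under conjugation, the number of unramified primes of degree $d$ with Frobenius in $C$ is
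\[
\frac{|C\cap G(d)|}{|G(d)|}\cdot\frac{q^d}{d}+O\Big((|G|+g_L)\frac{q^{d/2}}{d}\Big),
\]
with an absolute implied constant. There are no such primes if $C\cap G(d)$ is empty.
\end{theorem}

Constant field extensions are abelian, so $G(d)$ is stable under multiplication by the commutator subgroup $G'$. Because of this we will not have to compute any constant field.

\subsection{A mean value inequality}

\begin{lemma}\label{lem:mean}
Let $B\ge1$, and let $h(f)=\prod_{v\mid f}h(v)$, where $0\le h(v)\le B$ for every prime $v$. Then
\[
q^{-n}\sum_{f\in F_n}h(f)\ll_B\frac1n\exp\Big(\sum_{\deg v\le n}\frac{h(v)}{|v|}\Big).
\]
\end{lemma}

\begin{proof}
Use $\deg f=\sum_{v^a\mid f}\deg v$, the bound $h(bv^a)\le Bh(b)$, and the identity $\sum_{\deg v^a=e}\deg v=q^e$. With $b$ running over monic polynomials, they give
\[
n\sum_{f\in F_n}h(f)\le B\sum_{\deg b<n}h(b)\,q^{n-\deg b}\le Bq^n\prod_{\deg v\le n}\Big(1+\frac{h(v)}{|v|-1}\Big).\qedhere
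\]
\end{proof}

\section{Factorizations of polynomials}\label{sec:polys}

\subsection{Two kinds of primes}

Write $T=E[p]$ and $\Gamma=\Gal(K(T)/K)$. By the Weil pairing and our hypothesis, $\Gamma=\SL(T)$. For a place $v$, put $w(v)=\dim E(K_v)[p]$.

\begin{definition}
A prime $v\notin\Sigma$ is \emph{active} if its Frobenius in $\Gamma$ is $\pm\tau$ for a unipotent $\tau\ne1$. Otherwise it is \emph{passive}.
\end{definition}

There are $p^2-1$ such $\tau$, and $|\Gamma|=p(p^2-1)$. Hence the elements $\pm\tau$ make up the proportion $\beta$ of $\Gamma$ given below. We also name the contraction factor $\lambda$ that will appear in Lemma \ref{lem:mix}:
\[
(\beta,\lambda):=\Big(\frac12,\frac12\Big)\ \text{ if }p=2,\qquad(\beta,\lambda):=\Big(\frac2p,\frac{p+1}{2p}\Big)\ \text{ if $p$ is odd}.
\]
In both cases $\beta(1-\lambda)=\theta$.

Apply Theorem \ref{thm:cheb} to $K(T)/K$. For large $d$, the set of active primes of degree $d$ is either empty or of size $\gg q^d/d$, and the same holds for passive primes. The cosets $\Gamma(d)$ are periodic in $d$ and partition $\Gamma$ over one period, so
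\begin{equation}\label{eq:mertens}
\sum_{\deg v\le x}\frac1{|v|}=\log x+O(1),\qquad\sum_{\substack{\deg v\le x\\ v\text{ active}}}\frac1{|v|}=\beta\log x+O(1).
\end{equation}

\subsection{Blocks of polynomials}

Put $D=(\log n)^2$, and call a prime \emph{large} if its degree exceeds $D$. We may assume that $n$ is sufficiently large; in particular, no prime in $\Sigma$ is large.

Call $f\in F_n$ \emph{typical} if $\omega(f)\le3\log n$ and no large prime divides $f$ twice. By Lemma \ref{lem:mean}, the mean of $2^{\omega(f)}$ is $O(n)$. Since $2^{3\log n}>n^2$, the first condition fails with probability $O(1/n)$. The second fails with probability at most $\sum_{d>D}q^{-d}$. So $f$ is typical with probability $1-O(1/n)$.

\begin{definition}
Write a typical polynomial as
\[
f=g\,v_1\cdots v_k,
\]
where $g$ has no large prime factor, the $v_i$ are large primes, the first $k-m$ of them are passive, and the last $m$ are active. A \emph{block} is a nonempty set consisting of all typical $f\in F_n$ with given $(g,k,m)$.
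\end{definition}

To sample from a block, choose $(v_1,\dots,v_k)$ uniformly among the tuples of distinct large primes of the prescribed kinds and of total degree $n-\deg g$. Each member of the block arises from exactly $m!\,(k-m)!$ tuples, so the resulting $f$ is uniform.

\begin{lemma}\label{lem:average}
We have
\[
q^{-n}\sum_{f\text{ typical}}p^{2\omega(g)}\lambda^m\ll(\log n)^{2p^2}n^{-\theta}.
\]
\end{lemma}

\begin{proof}
The summand is $h(f)$, where $h(v)=p^2$ if $v$ is not large, $h(v)=\lambda$ if $v$ is large and active, and $h(v)=1$ otherwise. By \eqref{eq:mertens},
\[
\sum_{\deg v\le n}\frac{h(v)}{|v|}\le p^2\log D+(1-\theta)\log n+O(1).
\]
Now apply Lemma \ref{lem:mean}.
\end{proof}

\subsection{Equidistribution with fixed residue symbols}

Let $V\supset\Sigma$ be a finite set of places, of total degree $\deg V$, and let $d\ge1$. A \emph{cell} is the set of all primes $v\notin V$ of degree $d$ that have a given image in $\prod_{u\in V}K_u^\times/K_u^{\times p}$.

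The image of $v$ at $\infty$ is that of $t^d$. At a finite $u$ it is given by the $p$-th power residue symbol, and the reciprocity law \cite[Theorem 3.3]{Ro02} reads
\[
\Big(\frac vu\Big)_p=(-1)^{\frac{q-1}{p}\,d\deg u}\Big(\frac uv\Big)_p.
\]
So there are at most $p^{|V|}$ nonempty cells, and each is defined by prescribing $\Frob_v$ in the abelian extension
\[
R:=K\big(\sqrt[p]{u}:u\in V\setminus\{\infty\}\big).
\]
For a cell $X$ and a conjugacy class $C\subset\Gamma$, let $X_C$ be the set of $v\in X$ whose Frobenius lies in $C$. We write $c_v$ for the localization at $v$ of a class $c\in H^1(K,T)$.

\begin{lemma}\label{lem:cell}
Put $\eta=p^{|V|}(\deg V)\,q^{d/2}/d$, and let $w$ be the dimension of the subspace of $T$ fixed by an element of $C$.
\begin{enumerate}
\item We have $|X_C|=|X_{-C}|+O(\eta)$.
\item If $c\in H^1(K,T)$ is nonzero and unramified outside $V$, then
\[
\#\{v\in X_C:c_v=0\}=p^{-w}|X_C|+O(\eta).
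\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $N=K(T)$. For (2), choose a cocycle representing $c$, and let $N$ be the field cut out by the affine action $x\mapsto\sigma x+c(\sigma)$ of the Galois group on $T$. In both cases put $H=\Gal(N/K)$ and
\[
G=\Gal(NR/K)\subset H\times\Gal(R/K).
\]
The extension $NR/K(T)$ is Galois of degree dividing $p^{|V|+1}$, hence tame, and it is unramified outside $V$. By Riemann--Hurwitz, the error in Theorem \ref{thm:cheb} for $NR/K$ is $O(\eta)$. Since $R/K$ is abelian, $G'=H'\times\{1\}$. Thus multiplication by $H'$ preserves both $G(d)$ and the condition defining $X$.

(1) If $p=2$, then $C=-C$. If $p$ is odd, then $-1\in\Gamma'$, because $\Gamma$ is generated by elements of order $p$. So the two main terms agree.

(2) Here $H\subset T\rtimes\Gamma$, and we claim that $H$ contains the translations $T$. If not, then $H\cap T=0$ by irreducibility, so $H\cong\Gamma$. The group $\Gamma$ has a normal subgroup of order prime to $p$ with no nonzero fixed vector: take $\{\pm1\}$ for odd $p$, and $A_3$ for $p=2$. In the affine action this subgroup has exactly one fixed point, the average of any orbit. That point is then fixed by $H$, which contradicts $c\ne0$.

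It follows that $T=[H,T]\subset H'$. Now $c_v=0$ exactly when the affine map $\Frob_v$ has a fixed point. Among the maps $x\mapsto\tau x+b$ with a given $\tau\in C$, the proportion with a fixed point is $|(1-\tau)T|/|T|=p^{-w}$. Theorem \ref{thm:cheb} gives the assertion.
\end{proof}

\section{Local Selmer groups}\label{sec:local}

\subsection{Local conditions}\label{sec:conditions}

Put $H^1_v=H^1(K_v,T)$, and let $\cU_v\subset H^1_v$ be the unramified subgroup. We use the following standard facts \cite[I.2.3, I.2.8, I.4.10, I.4.15]{Mi06}.
\begin{itemize}
\item The space $H^1_v$ has dimension $2w(v)$. The cup product and the Weil pairing give it a nondegenerate symmetric pairing $\langle\ ,\ \rangle_v$.
\item For finite $V\supset\Sigma$, the group of classes in $H^1(K,T)$ unramified outside $V$ is finite. Its image in $\bigoplus_{v\in V}H^1_v$ is its own orthogonal complement.
\end{itemize}
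Since $|H^1_v/\cU_v|\le p^2$, it follows that
\begin{equation}\label{eq:trivial}
\#\{c\in H^1(K,T)\text{ unramified outside }V\}\ll p^{2|V|}.
\end{equation}

Let $\cH_v(f)\subset H^1_v$ be the Kummer image of $E^{\chi_f}(K_v)/\pi E^{\chi_f}(K_v)$. It depends only on the class of $f$ in $K_v^\times/K_v^{\times p}$, and by definition
\[
\Sel_\pi(E^{\chi_f})=\{c\in H^1(K,T):c_v\in\cH_v(f)\text{ for all }v\}.
\]
A subspace of a quadratic space is \emph{Lagrangian} if it is its own orthogonal complement and the quadratic form vanishes on it.

\begin{lemma}\label{lem:lagrangian}
There are quadratic forms $Q_v$ on $H^1_v$, independent of $f$ and with associated bilinear forms $\langle\ ,\ \rangle_v$, such that the following hold.
\begin{enumerate}
\item We have $\sum_vQ_v(c_v)=0$ for all $c\in H^1(K,T)$.
\item Every $\cH_v(f)$ is Lagrangian.
\item Let $v\notin\Sigma$. If $\operatorname{ord}_vf=0$, then $\cH_v(f)=\cU_v$. If $\operatorname{ord}_vf=1$, then $\cH_v(f)\cap\cU_v=0$.
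\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=E^{\chi_f}$. The compact group $A(K_v)$ has an open pro-$\ell$ subgroup, where $\ell=\operatorname{char}K\ne p$. Hence $\cH_v(f)$ is the Kummer image of the finite group $A(K_v)[p^\infty]$, and its order is $|A(K_v)[\pi]|=p^{w(v)}$. For (2) it is therefore enough to show that $Q_v$ vanishes on $\cH_v(f)$.

Suppose that $p$ is odd, and put $Q_v(x)=\frac12\langle x,x\rangle_v$. Then (1) is the reciprocity law for the Brauer group. The Tate module of $A$ is $\mathbf T=T_pE\otimes\Z_p[\zeta]$, with Galois action twisted by $\chi_f$, and $\mathbf T/\pi\mathbf T=T$. The Weil pairing $e$ on $T_pE$ gives an equivariant pairing
\[
\mathbf T\times\mathbf T\to\Z_p(1)\otimes\Z_p[\zeta],\qquad(x\otimes a,\,y\otimes b)\mapsto e(x,y)\otimes a\bar b,
\]
which reduces modulo $\pi$ to the Weil pairing on $T$. Kummer classes of torsion points lift to torsion elements of $H^1(K_v,\mathbf T)$. The cup product of two such lifts vanishes, because $H^2(K_v,\Z_p(1)\otimes\Z_p[\zeta])=\Z_p[\zeta]$ is torsion-free. This proves (2).

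Suppose that $p=2$. Translation by $T$ acts on the $x$-line $E/\{\pm1\}=\mathbb P^1$, so a cohomology class $c$ twists $\mathbb P^1$ into a conic. Let $Q_v(c)$ be the local invariant of this conic. This is the connecting map of the theta group of $\Oh_E(2O)$, which is the preimage in $\mathrm{GL}_2$ of $T\subset\mathrm{PGL}_2$. By a theorem of Zarhin it is a quadratic form with associated pairing $\langle\ ,\ \rangle_v$; see \cite[Section 4]{PR12}. Again (1) is Brauer reciprocity. The curve $A$ has the same $x$-line as $E$, with the same action of $T$. If $c\in\cH_v(f)$, the corresponding torsor under $A$ has a $K_v$-point and maps to the conic. Hence $Q_v(c)=0$.

The first assertion of (3) is the usual description of the Kummer image at a place of good reduction. For the second, choose an element $\iota$ of inertia that acts on $A[p^\infty]$ as $\zeta$. If $P\in A(K_v)[p^\infty]$ and $\pi P'=P$, then $\iota P'-P'=-P$. Inertia acts trivially on $T$, so the Kummer class of $P$ is unramified only if $P=0$.
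\end{proof}

Given Lagrangians $\cH_u\subset H^1_u$ with $\cH_u=\cU_u$ for almost all $u$, the associated \emph{Selmer group} is $\{c\in H^1(K,T):c_u\in\cH_u\text{ for all }u\}$.

\begin{lemma}\label{lem:change}
Let $S$ be such a Selmer group, and let $v\notin\Sigma$ be a prime with $\cH_v=\cU_v$. Let $S'$ be obtained by replacing $\cU_v$ with a Lagrangian $\cH'$ satisfying $\cH'\cap\cU_v=0$. Put $S(v)=\{c\in S:c_v=0\}$.
\begin{enumerate}
\item We have $|S'|\le p^{w(v)}|S(v)|$. If $w(v)=0$, then $S'=S$.
\item If $w(v)=1$, then $\dim S'=\dim S+1$ when $S(v)=S$, and $\dim S'=\dim S-1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset H^1_v$ be the image of the classes that satisfy the local conditions at all $u\ne v$. Then
\[
|S|=|S(v)|\cdot|Y\cap\cU_v|,\qquad|S'|=|S(v)|\cdot|Y\cap\cH'|.
\]
This gives the inequality in (1). If $w(v)=0$, then $H^1_v=0$ and nothing changes.

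For (2), choose a finite $V\supset\Sigma\cup\{v\}$ outside which $\cH_u=\cU_u$. Let $Z=Z^\perp$ be the image in $\bigoplus_{u\in V}H^1_u$ of the classes unramified outside $V$, and put $J=\bigoplus_{u\in V\setminus\{v\}}\cH_u$. Then $Y\oplus J=(Z\cap J^\perp)+J$. Its orthogonal complement is $(Z+J)\cap J^\perp$, which is the same space. So $Y=Y^\perp$, and $Q_v$ vanishes on $Y$ by Lemma \ref{lem:lagrangian}(1). A nondegenerate quadratic plane has at most two isotropic lines. Hence $Y=\cU_v$ or $Y=\cH'$, and (2) follows.
\end{proof}

\subsection{Resampling one prime}

Let $M_L$ be the Markov operator on $\Z_{\ge0}$ that moves $r$ to $r+1$ with probability $p^{-r}$, and to $r-1$ otherwise. Operators act on distributions from the right. Put
\[
M:=M_L\ \text{ if }p=2,\qquad M:=\tfrac12(I+M_L)\ \text{ if $p$ is odd}.
\]

Fix a block, and sample $f=gv_1\cdots v_k$ from it. For $0\le i\le k$, let $S_i$ be the Selmer group with local conditions
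\[
\cU_u\ \text{ at }u=v_{i+1},\dots,v_k,\qquad\cH_u(f)\ \text{ at every other place }u.
\]
Note that the second condition involves the whole polynomial $f$, whatever the value of $i$. We have $S_k=\Sel_\pi(E^{\chi_f})$, and \eqref{eq:trivial} gives $|S_0|\ll p^{2\omega(g)}$. Let $\nu_i$ be the law of $\dim S_i$.

\begin{proposition}\label{prop:step}
For large $n$, the following hold uniformly in the block.
\begin{enumerate}
\item If $1\le i\le k-m$, then $\Ex|S_i|\le\Ex|S_{i-1}|+p^2$.
\item If $k-m<i\le k$, then $\|\nu_i-\nu_{i-1}M\|\ll n^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to prove both statements conditionally on all the $v_j$ with $j\ne i$. Let $V$ consist of $\Sigma$ and the primes dividing $f/v_i$. The degree $d>D$ of $v=v_i$ is now fixed, and $v$ is uniform among the primes of that degree outside $V$ that are passive in case (1), or active in case (2). This set is nonempty and $|V|\ll\log n$, so it has $\gg q^d/d$ elements. It is a disjoint union of $O(p^{|V|})$ sets $X_C$.

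As $v$ runs through a cell $X$, the class of $f$ in $K_u^\times/K_u^{\times p}$ is constant for each $u\in V$. Outside $V$, and in particular at $v$, the group $S_{i-1}$ has the unramified condition. Therefore \emph{$S_{i-1}$ is one fixed group $S$ for all $v\in X$}. By Lemma \ref{lem:lagrangian}(3), $S_i$ is obtained from $S$ as in Lemma \ref{lem:change}. Summing Lemma \ref{lem:cell}(2) over the nonzero $c\in S$ gives
\begin{equation}\label{eq:moment}
\sum_{v\in X_C}|S(v)|=\Big(1+\frac{|S|-1}{p^w}\Big)|X_C|+O(|S|\eta).
\end{equation}
Errors of this size are negligible. Indeed, after summing them over all $X_C$ and dividing by the number of choices of $v$, we get by \eqref{eq:trivial} a total of
\[
\ll p^{4|V|}(\deg V)\,q^{-d/2}\le n^{O(1)}q^{-D/2}\ll n^{-2}.
\]

(1) By Lemma \ref{lem:change}(1) and \eqref{eq:moment},
\[
\sum_{v\in X_C}|S_i|\le(|S|+p^2-1)|X_C|+O(|S|\eta).
\]
Summing over the sets $X_C$ proves the assertion.

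(2) Let $C$ be a nontrivial unipotent class, so that $w=1$. Let $a$ be the number of $v\in X_C$ with $S(v)=S$. For the other $v\in X_C$ we have $|S(v)|=|S|/p$. So \eqref{eq:moment} becomes
\[
a|S|+(|X_C|-a)\frac{|S|}{p}=\Big(1+\frac{|S|-1}{p}\Big)|X_C|+O(|S|\eta),
\]
that is, $a=|X_C|/|S|+O(\eta)$. By Lemma \ref{lem:change}(2), the rank on $X_C$ makes one step of $M_L$ from $\dim S$, up to an error $O(\eta)$ in the counts. This settles the case $p=2$.

If $p$ is odd, the active primes in $X$ also include the sets $X_{-C}$. There $w=0$, so the rank does not change. Since $|X_{-C}|=|X_C|+O(\eta)$ by Lemma \ref{lem:cell}(1), the rank on $X_C\cup X_{-C}$ makes one step of $\frac12(I+M_L)$, up to the same error. Summing over $X$ and $C$ completes the proof.
\end{proof}

\section{Global Selmer groups}\label{sec:global}

\subsection{Convergence of the Markov operator}\label{sec:markov}

The identity
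\[
\PR(r)\,p^{-r}=\PR(r+1)\,(1-p^{-r-1})
\]
shows that $M_L$ is reversible with respect to $\PR$. Since $M_L$ reverses parity, it exchanges the even and odd parts of $\PR$, and each has mass $\frac12$. A chain $(\xi_s)$ driven by $M_L$ satisfies
\begin{equation}\label{eq:drift}
\Ex\big[p^{\xi_{s+1}}\mid\xi_s=r\big]=p^{-1}\cdot p^r+p-p^{-1}.
\end{equation}

For a probability distribution $\nu$, put
\[
\tilde\nu(j):=\Big(1+(-1)^j\sum_r(-1)^r\nu(r)\Big)\PR(j).
\]
This is $\PR$ reweighted to give each parity the same mass as $\nu$ does. Set $\nu^\natural=\tilde\nu$ if $p=2$, and $\nu^\natural=\PR$ if $p$ is odd. The map $\nu\mapsto\nu^\natural$ respects convex combinations and does not increase $\ell^1$ distances.

\begin{lemma}\label{lem:mix}
For every probability distribution $\nu$ and every $m\ge0$,
\[
\|\nu M^m-(\nu M^m)^\natural\|\ll\lambda^m\sum_r\nu(r)p^r.
\]
\end{lemma}

\begin{proof}
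Draw $\xi_0$ from $\nu$, and draw $\xi'_0$ from $\PR$ conditioned to have the parity of $\xi_0$. Then $\xi'_0$ has law $\tilde\nu$. Run both by $M_L$, independently until they meet and together afterwards. Their difference is even and changes by at most $2$ at each step, so they never cross. Hence \eqref{eq:drift} gives
\[
\tfrac12\|\nu M_L^s-\tilde\nu M_L^s\|\le\Prob[\xi_s\ne\xi'_s]\le\Ex\big|p^{\xi_s}-p^{\xi'_s}\big|=p^{-s}\,\Ex\big|p^{\xi_0}-p^{\xi'_0}\big|\ll p^{-s}\sum_r\nu(r)p^r.
\]
If $p=2$ this is the assertion, because $\tilde\nu M_L^m=(\nu M_L^m)^\natural$. If $p$ is odd and $m\ge1$, then $\tilde\nu M^m=\PR$. In that case expand $M^m=2^{-m}\sum_s\binom msM_L^s$ and use $2^{-m}\sum_s\binom msp^{-s}=\lambda^m$. The case $m=0$ is trivial.
\end{proof}

The next lemma serves only to compare \eqref{eq:main} with \eqref{eq:park}. Put
\[
\varphi(x)=1-\frac p{p^2-1}+\frac xp+\frac{x^2}{p^3-p}.
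\]
In \cite[Section 6.1]{Pa22}, $\gamma_p\in(0,1)$ is a constant for which
\[
\sup_j\big|\big(\nu\,\varphi(M_L)^s\big)(j)-\PR(j)\big|\ll\gamma_p^s\Big(1+\sum_r\nu(r)p^r\Big)
\]
holds for all $s$ and all probability distributions $\nu$.

\begin{lemma}\label{lem:exponent}
For every such $\gamma_p$ we have $\alpha(p)\le\theta$.
\end{lemma}

\begin{proof}
Let $\nu(r)=p^r\,\PR(r)/(p+1)$. Reversibility and \eqref{eq:drift} give $(\nu-\PR)M_L=p^{-1}(\nu-\PR)$. Comparing total masses shows that $\nu$ is a probability distribution. Therefore
\[
\gamma_p\ge\varphi(1/p)=1-p^{-1}+p^{-2}-p^{-3}\ge e^{-1/p}.
\]
If $\rho\le1-1/p$, then $-\rho\log\gamma_p\le\theta$. If $\rho\ge1-1/p$, then $\rho\log\rho+1-\rho\le(1-\rho)^2\le\theta$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a block. Since $k\le3\log n$, Proposition \ref{prop:step} gives
\[
\sum_r\nu_{k-m}(r)p^r\le\Ex|S_0|+p^2k\ll p^{2\omega(g)}\log n,\qquad\|\nu_k-\nu_{k-m}M^m\|\ll n^{-1}.
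\]
By Lemma \ref{lem:mix}, the law $\nu_k$ of $r(f)$ on the block satisfies
\begin{equation}\label{eq:block}
\|\nu_k-\nu_k^\natural\|\ll p^{2\omega(g)}\lambda^m\log n+n^{-1}.
\end{equation}
Let $\nu$ be the law of $r(f)$ on $F_n$. The blocks cover all but a proportion $O(1/n)$ of $F_n$. Averaging \eqref{eq:block} over them with Lemma \ref{lem:average} gives $\|\nu-\nu^\natural\|\ll(\log n)^{2p^2+1}n^{-\theta}$, which is \eqref{eq:main}.
\end{proof}

\subsection{The parity bias for quadratic twists}

Let $p=2$ and write $E^f=E^{\chi_f}$. We use two published results.
\begin{itemize}
\item For an elliptic curve over $K$, the corank of the $2^\infty$-Selmer group has the same parity as the analytic rank \cite{TY14}. The Cassels--Tate pairing is alternating and $E^f(K)[2]=0$, so $r(f)$ has this parity too. Thus $(-1)^{r(f)}=\prod_vW_v(E^f)$.

\item In residue characteristic at least $5$, local root numbers are as follows \cite[Theorem 3.1]{CCH05}. Let $\psi$ be the quadratic character of the residue field. For split multiplicative, nonsplit multiplicative, and additive potentially multiplicative reduction, $W_v$ is $-1$, $1$ and $\psi(-1)$ respectively. For potentially good reduction, put $e=12/\gcd(\operatorname{ord}_v\Delta,12)$. Then $W_v$ is $1$, $\psi(-1)$, $\psi(-3)$, $\psi(-2)$, $\psi(-1)$ for $e=1,2,3,4,6$ respectively.
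\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:two}]
We have $(-1,f)_v=\psi(-1)^{\operatorname{ord}_vf}$, so the cases $e=1,2$ show that $\kappa_v=1$ for $v\notin\Sigma$. For $f\in F_n$, the element $f/t^n$ is a square in $K_\infty$. Hilbert reciprocity now gives
\[
(-1)^{r(f)}=\kappa_\infty(t^n)\prod_{v\in\Sigma\setminus\{\infty\}}\kappa_v(f).
\]
Put $a=\lfloor n/\deg\Sigma\rfloor$. A uniform $f\in F_n$ is uniform modulo $\prod_{v\in\Sigma\setminus\{\infty\}}v^a$, and $f\bmod v^a$ determines $\kappa_v(f)$ unless $v^a\mid f$. This proves the formula in (1), with error $O(q^{-a})$.

It remains to examine the integrals. Multiplying $f$ by a nonsquare unit changes the sign of $\kappa_v(f)$ if $E^f$ has multiplicative reduction at $v$, and leaves it unchanged otherwise. Let $a_0$ and $a_1$ be the means of $\kappa_v$ over the elements of $\Oh_v$ of even and of odd valuation. Each is $0$ if the corresponding twists are multiplicative, and $\pm1$ if they are not. A ramified quadratic twist of a multiplicative curve is additive, so $a_0$ and $a_1$ are not both $0$. Hence
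\[
\int_{\Oh_v}\kappa_v(f)\,df=\frac{|v|\,a_0+a_1}{|v|+1}\ne0.
\]

For (2), the polynomials prime to $v_0$ make up at least half of $F_n$, and the typical ones among them form a union of blocks. Averaging \eqref{eq:block} over these blocks proves \eqref{eq:main} for this family, with its own mean of $(-1)^{r(f)}$ in place of $\epsilon_n$. That mean is computed as above, except that the factor at $v_0$ is now $a_0=0$. So it is $O(e^{-cn})$.
\end{proof}

\begin{example}\label{ex:counter}
Let $q=73$ and $s=1+1/t$, and consider
\[
E:y^2=x^3-3sx+2s,\qquad\Delta=1728\,s^2(s-1),\qquad j(E)=1728\,(t+1).
\]
The cubic is Eisenstein at $s=0$ and $\Delta$ is not a square, so $\Gal(K(E[2])/K)\cong\SL_2(\F_2)$. The numbers $-1$, $2$ and $3$ are squares in $\F_{73}$. At $t=\infty$ the curve reduces to $y^2=(x-1)^2(x+2)$, so the reduction is split multiplicative. Thus $E$ satisfies all the hypotheses of \cite[Theorem 1.2]{Pa22}.

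At each finite place, every twist of $E$ has potentially good reduction and therefore local root number $1$. A monic $f$ of even degree is a square in $K_\infty$, so $W_\infty(E^f)=-1$ and $r(f)$ is odd. Consequently $\Prob[r(f)=0\mid f\in F_n]=0$ for all even $n$, whereas $\PR(0)=0.2097\ldots$.
\end{example}

\end{document}
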